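\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CCS}{CCS$^{!}$}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\pend}{\mathit{pend}}
\newcommand{\defis}{\stackrel{\mathit{def}}{=}}
\newcommand{\ar}[2]{\xrightarrow[#2]{#1}}
\newcommand{\Part}[2]{\section*{\LARGE Part #1\quad #2}}

\title{CCS: One Unfair Path Suffices\\[1ex]
\large A direct proof that fair schedulers cannot be implemented in CCS under justness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek and H\"ofner showed that no CCS expression implements a fair
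scheduler when nothing stronger than justness is assumed. They first prove this
for a class of Petri nets and then transfer it to CCS through a net semantics.
This paper derives the same theorem directly from the operational rules of CCS,
for the full language and the original coinductive definition of justness.
The proof uses two elementary lemmas and constructs a single path, by a
round-robin procedure that only ever appends transitions.
\end{abstract}

\Part{I}{Motivation \& Discussion}

\section{Background}

A \emph{fair scheduler} accepts requests $r_1$ and $r_2$ on two channels and
answers them by performing tasks $t_1$ and $t_2$. It must become receptive on
each channel again after a request, and must eventually answer every request.
It may not perform a task unasked, and has to separate any two tasks by an
action $e$.

Van Glabbeek \& H\"ofner \cite{GH15b} proved that Milner's CCS \cite{Mi89} cannot
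express such a scheduler. This holds even under the assumption of
\emph{justness}, which rules out runs in which parallel components stay idle
forever although they could proceed without help from the environment. They
conclude that the mutual exclusion protocols of Dekker and Peterson have no
correct rendering in CCS without a fairness assumption. Related results for Petri
nets had been obtained by Kindler \& Walter \cite{KW97} and by Vogler
\cite{Vogler02}; as explained in \cite{GH15b}, these carry side conditions that
obstruct a transfer to CCS.

The proof in \cite{GH15b} has two halves. The first treats Petri nets. It turns
given paths into just ones by inserting transitions infinitely often, controls
this by an ordering on degrees of incompleteness, and involves four limit
constructions. The second equips CCS with the net semantics of Degano, De Nicola
\& Montanari \cite{DDM87}, shows it bisimilar to the usual semantics, and relates
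the justness notions of the two models. Together they take fourteen lemmas, a
proposition and two auxiliary theorems. Later accounts \cite{DGH17,vG20,vG23}
refer to \cite{GH15b} for the result, and we know of no other proof.

\section{Our Contributions}

We prove Theorem~1 of \cite{GH15b} without any restriction: infinite sums,
unguarded recursion and alphabets of any size are allowed. Only definitions are
imported. Two changes account for the simplification.

The first is a criterion for justness in terms of traces. Call an action
\emph{pending} on a path if, from some point on, a component that has fallen idle
can perform it and the remaining trace can still be executed afterwards. A path
is just if only blockable actions are pending on it. Since the possibility of
insertion is part of the definition, we need no net semantics, no concurrency
relation and no lemma on commuting transitions.

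The second is to build the offending path in one pass. We keep each component
busy as far as this is compatible with one invariant: $t_1$ never occurs, and
once $r_1$ has occurred it remains possible to perform $t_2$ infinitely often.
The resulting path is never modified. If the scheduler were correct, nothing would
be pending on this path, and the scheduler would have to perform $t_1$ after all.

Several ingredients are borrowed. The underlying scenario, in which channel~2 is
served forever while a request on channel~1 waits, is that of \cite{GH15b}.
Our Lemma~\ref{lem:just} takes over the r\^ole of Proposition~1 in that paper, and
is likewise proved by checking the five clauses of justness. Naming components by
words over $\{\Lt,\Rt\}$ is standard \cite{DDM87,BC88}. Van Glabbeek
\cite{vG19} uses such components to characterise justness exactly; we need only a
sufficient condition, and do not rely on that work. Lemma~\ref{lem:rr} is the
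familiar scheduling argument by which fairness notions are shown feasible
\cite{AFK88,GH19}, and the path it yields is fair in the style of Best's
$\infty$-fairness \cite{Best84}. What we believe to be new is the criterion, the
invariant, and the proof that results from combining them.

\section{Overview}

Part~II recalls the language, the notion of justness and the theorem, all from
\cite{GH15b}. Part~III contains the whole proof: the criterion for justness in
Section~\ref{sec:pending}, the construction of a path in Section~\ref{sec:rr}, and
the contradiction in Section~\ref{sec:proof}.

\Part{II}{Formalisation}

\section{CCS with Output Actions}

Fix a set of names, and let $\Hs$ be the set of \emph{handshake actions}: the
names $a$ together with their co-names $\bar a$, where $\bar{\bar a}=a$. The set
$Act$ of \emph{actions} is the disjoint union of $\Hs$, a set $\Out$ of
\emph{output actions}, and $\{\tau\}$. We let $a,c$ range over $\Hs$ and $\alpha$
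over $Act$. A \emph{relabelling} is a map $f:\Hs\to\Hs$ with
$f(\bar a)=\overline{f(a)}$, extended by the identity on $\Out\cup\{\tau\}$.
The expressions of \CCS{} are generated by
\[
P ::= A \;\;\big|\;\; \alpha.P \;\;\big|\;\; \textstyle\sum_{i\in I}P_i
\;\;\big|\;\; P|P \;\;\big|\;\; P\backslash c \;\;\big|\;\; P[f]\,,
\]
where $I$ is any index set and each agent identifier $A$ has a defining equation
$A\defis P$. Transitions $P\xrightarrow{\alpha}P'$ are derived by the rules of
Table~\ref{tab:sos}. The annotations below the arrows are to be ignored until
Section~\ref{sec:pending}.

\begin{table}[ht]
\centering
\fbox{$\begin{array}{c@{\qquad}c@{\qquad}c}
\alpha.P\ar{\alpha}{\varepsilon}P
&
\dfrac{P_j\ar{\alpha}{\lambda}P'}{\sum_{i\in I}P_i\ar{\alpha}{\lambda}P'}\ (j\in I)
&
\dfrac{P\ar{\alpha}{\lambda}P'}{A\ar{\alpha}{\lambda}P'}\ (A\defis P)
\\[6ex]
\dfrac{P\ar{\alpha}{\lambda}P'}{P|Q\ar{\alpha}{\Lt\lambda}P'|Q}
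&
\dfrac{P\ar{a}{\lambda}P'\qquad Q\ar{\bar a}{\mu}Q'}{P|Q\ar{\tau}{\Lt\lambda}P'|Q'}
&
\dfrac{Q\ar{\alpha}{\mu}Q'}{P|Q\ar{\alpha}{\Rt\mu}P|Q'}
\\[6ex]
\multicolumn{3}{c}{
\dfrac{P\ar{\alpha}{\lambda}P'}{P\backslash c\ar{\alpha}{\lambda}P'\backslash c}\
(\alpha\notin\{c,\bar c\})
\qquad\qquad
\dfrac{P\ar{\alpha}{\lambda}P'}{P[f]\ar{f(\alpha)}{\lambda}P'[f]}}
\end{array}$}
\caption{The operational rules of \CCS, annotated with locations}
\label{tab:sos}
\end{table}

A \emph{path} of $P_0$ is a finite or infinite sequence
$P_0\xrightarrow{\alpha_1}P_1\xrightarrow{\alpha_2}\cdots$ of consecutive
transitions; it may consist of $P_0$ alone. Its \emph{trace} is the sequence
$\alpha_1\alpha_2\cdots$, occurrences of $\tau$ included. A \emph{trace of $P$} is
the trace of any path of $P$.

\section{Just Paths}

All states on a path of $P|Q$ are parallel compositions, so each of its transitions
is derived by one of the three rules for $|$. Choose such a rule instance for every
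transition on the path. The left premises then form a path of $P$, and the right
premises a path of $Q$. This pair is a \emph{decomposition} of the given path.
In the same way a path of $P\backslash c$ or $P[f]$ decomposes into a path of $P$.

\begin{definition}[{\cite[Definition 1]{GH15b}}]\label{df:just}
Consider the largest family $(J_Y)_{Y\subseteq\Hs}$ of sets of paths such that
every $\eta\in J_Y$ satisfies the following.
\begin{itemize}
\item[(J1)] If $\eta$ is finite, all transitions from its last state have labels in $Y$.
\item[(J2)] If $\eta$ is a path of $P|Q$, it decomposes into paths $\eta_1\in J_X$
  of $P$ and $\eta_2\in J_Z$ of $Q$, where $X\cup Z\subseteq Y$ and no $a\in X$
  has $\bar a\in Z$.
\item[(J3)] If $\eta$ is a path of $P\backslash c$, it decomposes into a path of $P$ in
  $J_{Y\cup\{c,\bar c\}}$.
\item[(J4)] If $\eta$ is a path of $P[f]$, it decomposes into a path of $P$ in
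  $J_{f^{-1}(Y)}$.
\item[(J5)] All suffixes of $\eta$ are in $J_Y$.
\end{itemize}
The members of $J_Y$ are called \emph{$Y$-just}. A path is \emph{just}, or
\emph{complete}, if it is $Y$-just for at least one $Y\subseteq\Hs$. It is
\emph{$a$-enabled} if every $Y$ for which it is $Y$-just contains $a$.
\end{definition}

One may think of a $Y$-just path as a run that can occur when the environment
blocks the actions in $Y$.

\section{No Fair Scheduler in \CCS---Formalisation}

Let $r_1,r_2\in\Hs$ and $t_1,t_2,e\in\Out$ be five different actions.

\begin{theorem}[{\cite[Theorem 1]{GH15b}}]\label{thm:main}
No \CCS{} expression $F$ meets all of the following requirements, for $i=1,2$.
\begin{enumerate}
\item A complete path of $F$ on which $r_i$ occurs only finitely often is $r_i$-enabled.
\item Whenever $r_i$ occurs on a complete path of $F$, $t_i$ occurs later on that path.
\item Along a finite path of $F$, $t_i$ occurs at most as often as $r_i$.
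\item On a path of $F$, any two occurrences of actions from $\{t_1,t_2\}$ are
  separated by an $e$.
\end{enumerate}
\end{theorem}

Examples in \cite{GH15b} show that any three of the requirements can be met together.

\Part{III}{Proofs}

\section{Pending Actions}\label{sec:pending}

A \emph{location} is a finite word over $\{\Lt,\Rt\}$, so there are countably many
locations. Read with its annotations, Table~\ref{tab:sos} assigns locations to
transitions; a synchronisation is credited to its left partner only. As no rule
puts a condition on the locations of its premises, every transition has at least
one location. A \emph{located path}
\[
\pi \;=\; P_0\ar{\alpha_1}{\lambda_1}P_1\ar{\alpha_2}{\lambda_2}P_2\cdots
\]
is a path with a choice of location at each step. Notions defined for paths apply
to located paths by forgetting the locations.

The \emph{positions} of $\pi$ are the indices $k$ of its states. The
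\emph{remaining trace} at position $k$ is $\alpha_{k+1}\alpha_{k+2}\cdots$. A
statement holds \emph{at all late positions} if, for some position $k_0$ of $\pi$,
it holds at all positions $k\geq k_0$. For finite $\pi$ this means that it holds at
the last position.

\begin{definition}\label{df:pending}
An action $\alpha$ is \emph{pending} on $\pi$, with \emph{witness} $\lambda$, if
\begin{itemize}
\item the location $\lambda$ occurs only finitely often on $\pi$, and
\item at all late positions $k$ there is a transition $P_k\ar{\alpha}{\lambda}P'$
  such that the remaining trace at $k$ is a trace of $P'$.
\end{itemize}
We write $\pend(\pi)$ for the set of actions that are pending on $\pi$.
\end{definition}

\begin{example}
Let $A\defis a.A$, $B\defis b.B$ and $C\defis a.C+b.C$. On the path of $A|B$ with
trace $a^\omega$, the action $b$ is pending with witness $\Rt$. On the path of $C$
with that trace nothing is pending, since $C$ has only the location $\varepsilon$,
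which occurs infinitely often.
\end{example}

\begin{lemma}\label{lem:just}
If $\pend(\pi)\subseteq Y\subseteq\Hs$, then $\pi$ is $Y$-just.
\end{lemma}

\begin{proof}
For $Y\subseteq\Hs$, take the set of paths that underlie a located path $\pi$ with
$\pend(\pi)\subseteq Y$. By the maximality in Definition~\ref{df:just}, it suffices
to show that this family of sets satisfies (J1)--(J5). So let
$\pend(\pi)\subseteq Y\subseteq\Hs$. We decompose $\pi$ by means of the annotated
rules, so that the results are again located paths.
\begin{itemize}
\item[(J1)] On a finite path every location occurs finitely often, and the remaining
trace at the last position is empty. Hence the label of any transition from the last
state is pending, and thus in $Y$.

\item[(J2)] Let $\pi$ have states $P_k|Q_k$ and decompose it into $\pi_1$ and
$\pi_2$. Put $X:=\pend(\pi_1)$ and $Z:=\pend(\pi_2)$. A position $k$ of $\pi$
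determines positions of $\pi_1$ and $\pi_2$, with states $P_k$ and $Q_k$. These do
not decrease with $k$, and they run through all positions of $\pi_1$ and $\pi_2$.
So whatever holds at all late positions of $\pi_1$ or $\pi_2$ is available at all
late positions $k$ of $\pi$. Let $w$, $w_1$ and $w_2$ be the remaining traces at
these three positions. Then, for any $P'$ and $Q'$,
\begin{equation}\tag{$*$}
\text{if $w_1$ is a trace of $P'$ and $w_2$ is a trace of $Q'$, then $w$ is a trace of $P'|Q'$.}
\end{equation}
Indeed, the rules for $|$ inspect only the labels of their premises, so they can be
applied in the same order as on $\pi$ after position $k$.

Let $\alpha\in X$, with witness $\lambda$. A step of $\pi$ at location $\Lt\lambda$
has a step of $\pi_1$ at location $\lambda$ as a premise, so $\Lt\lambda$ occurs
only finitely often on $\pi$. For all late $k$ we have $P_k\ar{\alpha}{\lambda}P'$
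for some $P'$ with trace $w_1$. Hence $P_k|Q_k\ar{\alpha}{\Lt\lambda}P'|Q_k$, and as
$Q_k$ has trace $w_2$, the target has trace $w$ by $(*)$. Thus $\alpha$ is pending
on $\pi$. This shows $X\subseteq Y$, and the same argument with $\Rt$ shows
$Z\subseteq Y$.

Suppose that $a\in X$, with witness $\lambda$, and $\bar a\in Z$. For all late $k$
the synchronisation rule gives $P_k|Q_k\ar{\tau}{\Lt\lambda}P'|Q'$, where $P'$ has
trace $w_1$ and $Q'$ has trace $w_2$. By $(*)$, $\tau$ is then pending on $\pi$ with
witness $\Lt\lambda$. This contradicts $\pend(\pi)\subseteq\Hs$.

\item[(J3)] Let $\pi$ be a path of $P\backslash c$, with decomposition $\pi'$. The two
have the same locations and the same trace, and this trace avoids $c$ and $\bar c$.
By the rule for restriction, any $\alpha\notin\{c,\bar c\}$ that is pending on
$\pi'$ is therefore pending on $\pi$, with the same witness. So
$\pend(\pi')\subseteq Y\cup\{c,\bar c\}$.

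\item[(J4)] Let $\pi$ be a path of $P[f]$, with decomposition $\pi'$. The two have the
same locations, and $f$ maps the trace of $\pi'$ to that of $\pi$. By the rule for
relabelling, if $\alpha$ is pending on $\pi'$ then $f(\alpha)$ is pending on $\pi$,
with the same witness. So $\pend(\pi')\subseteq f^{-1}(Y)\subseteq\Hs$.

\item[(J5)] Removing finitely many initial steps does not change which actions are
pending.\qedhere
\end{itemize}
\end{proof}

\section{Building a Path by Round Robin}\label{sec:rr}

A \emph{goal} is a set of located transitions. A located path \emph{meets} a goal at
each of its steps that belongs to the goal.

\begin{lemma}\label{lem:rr}
Let $\B$ be a nonempty set of located paths of $F$, and let a nonempty countable
collection of goals be given. Then $F$ has a located path $\pi$ such that
\begin{itemize}
\item[(a)] every finite prefix of $\pi$ is a prefix of a member of $\B$, and
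\item[(b)] for each given goal that $\pi$ meets only finitely often, $\pi$ has a finite
  prefix $\rho$ such that no member of $\B$ extending $\rho$ meets that goal after $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
List the goals as $G_0,G_1,\dots$, each of them infinitely often. Let $\rho_0$
consist of the state $F$ alone. If some member of $\B$ extends $\rho_n$ and meets
$G_n$ after $\rho_n$, let $\rho_{n+1}$ be its prefix up to and including such a
step. Otherwise let $\rho_{n+1}:=\rho_n$. Let $\pi$ be the limit, finite or
infinite, of the $\rho_n$. Each $\rho_n$ is a prefix of a member of $\B$, which
gives~(a). If $\pi$ meets a goal only finitely often, then the second case applied
for some $n$ with $G_n$ equal to that goal, and $\rho:=\rho_n$ satisfies~(b).
\end{proof}

\section{No Fair Scheduler in \CCS---Proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
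Suppose that $F$ meets Requirements 1--4. Call a located path of $F$ \emph{biased} if
\begin{center}
it contains no $t_1$, and it contains either no $r_1$ or infinitely many $t_2$.
\end{center}
The path without transitions is biased. Apply Lemma~\ref{lem:rr} to the set $\B$ of
biased paths, with the following goals: the set of transitions labelled $t_2$ and,
for each location $\lambda$, the set of transitions at $\lambda$. Let $\pi$ be the
resulting path.

\medskip\noindent
\emph{Claim 1. The path $\pi$ is biased.}

By (a) it contains no $t_1$. Suppose it contains $r_1$ but only finitely many $t_2$,
and let $\rho$ be the prefix that (b) provides for the goal $t_2$. Take a finite
prefix of $\pi$ that extends $\rho$ and contains $r_1$. By (a) it extends to a
biased path. That path contains $r_1$, hence infinitely many $t_2$, contrary to the
choice of $\rho$.

\medskip\noindent
\emph{Claim 2. If $\alpha$ is pending on $\pi$, then $\alpha=r_1$ and $\pi$ contains
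only finitely many $t_2$.}

Let $\lambda$ be a witness, and let $\rho$ be the prefix that (b) provides for the
goal $\lambda$. For all late positions $k$, Definition~\ref{df:pending} yields a
located path $\pi_k$ of $F$ that follows $\pi$ up to position $k$, performs $\alpha$
at location $\lambda$, and then performs the remaining trace of $\pi$. We take $k$
to be at least the length of $\rho$. Then $\pi_k$ extends $\rho$ and uses $\lambda$
after $\rho$, so it is not biased. But its trace is that of the biased path $\pi$
with one $\alpha$ inserted. This leaves two possibilities: the one stated in the
claim, and $\alpha=t_1$.

Assume $\alpha=t_1$. If $\pi$ contains no $r_1$, then the prefix of $\pi_k$ that ends
with the inserted $t_1$ violates Requirement~3. Otherwise $\pi$ contains infinitely
many $t_2$, so $k$ can be chosen directly after one of them. Then $\pi_k$ performs
$t_2$ and $t_1$ in succession, violating Requirement~4. This proves the claim.

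\medskip
By Claim~2 and Lemma~\ref{lem:just}, $\pi$ is $\{r_1\}$-just. So it is complete and
not $r_2$-enabled. By Requirement~1 it contains infinitely many $r_2$, and by
Requirement~2 infinitely many $t_2$.

Claim~2 now shows that nothing is pending on $\pi$. By Lemma~\ref{lem:just}, $\pi$ is
$\emptyset$-just, and hence not $r_1$-enabled. By Requirement~1 it contains $r_1$,
and by Requirement~2 it contains $t_1$. This contradicts Claim~1.
\end{proof}

\section{Concluding Remarks}

The inexpressibility of fair schedulers in CCS can be established within the
transition system of CCS itself. The theorem on Petri nets in \cite{GH15b} retains
its own interest, and we have not reproved it, but the result for CCS does not
depend on it.

The operational rules enter the argument only through Lemma~\ref{lem:just}, whose
central step is $(*)$: a component affects its neighbours only through the trace it
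performs. This indicates why the argument does not extend to CCS with signals, in
which mutual exclusion can be expressed \cite{DGH17}. There a component can be read
without taking a transition, so letting an idle component move may destroy the
remaining trace of the others.

\end{document}
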